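# A short proof that finite simply connected complexes are classifying spaces of finite monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinian and Steinberg proved that every finite wedge of simply connected Moore spaces of finitely generated abelian groups is homotopy equivalent to the classifying space of a finite monoid. Ben-Bassat extended this to all finite simply connected complexes. We give a short, elementary proof of both theorems. The monoid is obtained in one step, as a monoid of self-maps of a finite contractible complex.

## 1. Introduction

McDuff [McD] showed that every connected CW complex is homotopy equivalent to the classifying space $BM$ of a discrete monoid $M$. Fiedorowicz [F, p. 323] realized $S^2$ by a five-element monoid and conjectured the following.

**Theorem.** *Every finite simply connected CW complex is homotopy equivalent to $BM$ for some finite monoid $M$.*

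For a finitely generated abelian group $A$ and $n\ge2$, the Moore space $M(A,n)$ can be taken to be a finite wedge of complexes $S^n$ and $S^n\cup_k e^{n+1}$. So the Theorem contains the main result of Martinian and Steinberg [MS, Theorems A and B]:

**Corollary.** *For all finitely generated abelian groups $A_2,\dots,A_m$ there is a finite monoid $M$ with $BM\simeq\bigvee_{n=2}^m M(A_n,n)$. In particular, $BM$ is simply connected, $H_n(BM)\cong A_n$ for $2\le n\le m$, and $H_n(BM)=0$ for $n>m$.*

**Previous proofs.** The proof of the Corollary in [MS] combines three constructions:

- Sweeney's suspension of a finite monoid [S];
- a wedge construction for monoids whose minimal ideal is a rectangular band;
- a family of monoids realizing $M(\mathbb Z/n,2)$, whose homology is computed from an explicit projective resolution.

The Theorem is due to Ben-Bassat [B], who moreover obtains aperiodic monoids. He realizes mapping cones by finite monoids and inducts over cells. His mapping cone theorem uses collages of categories, Thomason's homotopy colimit theorem, several applications of Quillen's Theorem A, truncated categories of simplices, and normal forms in a category with a freely adjoined retraction. He also deduces from it a realization of suspensions [B, Corollary 1.3], which already implies the Corollary.

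**What is new.** Our contribution is the proof. We replace the given complex by a $\Delta$-complex $X$ with one vertex and one edge. We then write down a finite contractible complex $E$ over $X$, and take for $M$ a monoid of self-maps of $E$. Associativity and finiteness are automatic, and the equivalence $BM\simeq X$ comes down to the two identities $(*)$ in Section 5.

No wedge, suspension or mapping cone construction for monoids is needed. Neither are resolutions, semigroup structure theory, or the categorical tools listed above. Beyond textbook topology, we use only the standard fact (R) below.

As a by-product, $M$ can be chosen to satisfy the identity $m^3=m^2$, which sharpens the aperiodicity in [B, Theorem C]. This is shown in Section 6 and is not needed for the Theorem.

## 2. Conventions

A *$\Delta$-set* (or semi-simplicial set) $Y$ consists of sets $Y_n$ of $n$-simplices and face maps $d_i$, with no degeneracies. We use the same letter for its geometric realization, which is a $\Delta$-complex in the sense of [H, §2.1]. Maps of $\Delta$-sets preserve dimension and commute with faces. An $n$-simplex of $Y$ is the same thing as a map $\Delta^n\to Y$. *Finite* means having finitely many simplices in total.

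The *dunce hat* $D$ is the $\Delta$-set consisting of one vertex, one edge $e$ and one triangle $\delta$. It is contractible, because the attaching loop $eee^{-1}$ of $\delta$ is homotopic to $e$.

We often use the following observation: if a complex $C$ deformation retracts onto a subcomplex $A$, then $Y\cup_A C$ deformation retracts onto $Y$, for any attaching map $A\to Y$. We also use the realization lemma [ER, Theorem 2.2]:

**(R)** *If a map of semi-simplicial spaces is a weak homotopy equivalence in each degree, then its geometric realization is a weak homotopy equivalence.*

## 3. Recognizing $BM$

The first lemma is the monoid version of the fact that the quotient of a contractible free $G$-complex is a $BG$. It is known in essence (compare Gray and Steinberg [GS, Corollary 6.7]), but we include a proof.

**Lemma 1.** *Let a finite monoid $M$ act on the left of a finite contractible $\Delta$-set $E$, and let $p\colon E\to X$ be an $M$-invariant map of $\Delta$-sets. Suppose that, for every simplex $x$ of $X$, the set $p^{-1}(x)$ of simplices over $x$ is a retract of $M$ as a left $M$-set. Then $BM\simeq X$.*

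*Proof.* For a left $M$-set $S$, let $S/\!/M$ be the bar construction. Its $n$-simplices are the tuples $(m_1,\dots,m_n,s)\in M^n\times S$. The face $d_0$ deletes the first entry, and $d_i$ multiplies entries $i$ and $i+1$ for $1\le i\le n$. Thus $\mathrm{pt}/\!/M=BM$.

Appending an entry $1$ to every tuple defines a retraction of the cone on $M/\!/M$ onto its base, so $M/\!/M$ is contractible. Hence its retracts $p^{-1}(x)/\!/M$ are contractible.

Let $P$ be the CW complex with one cell $\Delta^i\times\Delta^j$ for each element of $M^i\times E_j$, glued using the bar faces in the first direction and the faces of $E$ in the second. Performing the two gluings in either order exhibits $P$ as the realization of each of the semi-simplicial spaces
$$
i\longmapsto M^i\times E
\qquad\text{and}\qquad
j\longmapsto E_j/\!/M=\coprod_{x\in X_j}p^{-1}(x)/\!/M .
$$
The first projects to $i\mapsto M^i$ and the second to $j\mapsto X_j$. Both projections are homotopy equivalences in each degree. By (R) and Whitehead's theorem, $BM\simeq P\simeq X$. ∎

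## 4. One vertex and one edge

**Lemma 2.** *Every finite simply connected CW complex $K$ is homotopy equivalent to a finite $\Delta$-set $X\supseteq D$ with only one vertex and one edge.*

*Proof.* We may assume that $K$ is a finite simplicial complex [H, Theorem 2C.5]. Ordering its vertices makes it a $\Delta$-set. Its $1$-skeleton $K^1$ has a unique map to $D$, and we put $Y=D\cup_{K^1}K$. This $\Delta$-set has one vertex and one edge.

For $n\geq 2$ we have $H_n(Y)\cong H_n(Y,D)\cong H_n(K,K^1)$. The exact sequence of the pair $(K,K^1)$ shows that $K\to Y$ is an isomorphism on $H_n$ for $n\ge3$, and gives an exact sequence
$$
0\to H_2(K)\to H_2(Y)\to H_1(K^1)\to0 .
$$
Since $H_1(K^1)$ is free, $H_2(Y)=H_2(K)\oplus F$, where $F$ is free with a finite basis $c_1,\dots,c_r$. We will kill $F$ without adding vertices or edges.

Every triangle $\tau$ of $Y$ is a cycle relative to $D$, so it has a class $[\tau]\in H_2(Y,D)\cong H_2(Y)$. These classes generate the group, and $[\delta]=0$.

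Since $Y$ has only one vertex and one edge, we can glue a tetrahedron to $Y$ by identifying its faces $d_1,d_2,d_3$ with *any* triangles $\alpha,\beta,\gamma$, not necessarily distinct. This adds no vertex or edge, and the result deformation retracts onto $Y$. The remaining face $d_0$ is a new triangle, with class $[\alpha]-[\beta]+[\gamma]$. Taking $\beta=\delta$ gives sums, and taking $\gamma=\delta$ gives differences. After finitely many such enlargements of $Y$, each $c_i$ is therefore the class of a single triangle $\tau_i$.

Now form $X$ by attaching, for each $i$, a tetrahedron with faces $\tau_i,\delta,\delta,\delta$. The only nonzero relative homology of $(X,Y)$ is $H_3(X,Y)=\mathbb Z^r$, and the boundary map takes it isomorphically onto $F$. Hence $K\to X$ is a homology isomorphism in degrees at least $2$. Also $X$ is simply connected, because its $1$-skeleton lies in $D$. A homology isomorphism between simply connected CW complexes is a homotopy equivalence [H, Corollary 4.33], so $K\simeq X$. ∎

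## 5. Proof of the Theorem

Let $X\supseteq D$ be as in Lemma 2. We build three finite contractible $\Delta$-sets $W$, $Z$ and $E$, each with a map to $X$.

**The wedge $W$.** For each simplex $x$ of $X$, take a standard simplex $\Delta_x$ of the same dimension, with top simplex $\hat x$. Let
$$
W=\bigvee_x\Delta_x
$$
be their wedge at the initial vertices. It is contractible, and it maps to $X$ by $\hat x\mapsto x$.

**The one-vertex complex $Z$.** Choose a spanning tree $T$ of $W$, and put
$$
Z=D\cup_T W,
$$
using the unique map $T\to D$. Then $Z$ has one vertex. Since $W$ and $T$ are contractible, $W$ deformation retracts onto $T$. So $Z$ deformation retracts onto $D$ and is contractible.

There is only one map $T\to X$, because $X$ has one vertex and one edge. Hence $W\to X$ and $D\subseteq X$ combine to give a map $Z\to X$. Let $q\colon W\to Z$ be the natural map. It is a map *over $X$*, meaning that it commutes with the maps to $X$.

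**The complex $E$.** At each vertex $v$ of $W$, attach a copy $Z_v$ of $Z$ by its unique vertex. Call the result $E$. It is contractible and has the same vertices as $W$. The maps above combine to give $p\colon E\to X$. Write $i_v\colon Z\to E$ for the inclusion of the copy $Z_v$.

**The monoid.** Let $M$ consist of the maps of $\Delta$-sets $E\to E$ over $X$ that carry each copy of $Z$ identically onto a copy of $Z$:
$$
M=\{\,f\colon E\to E \;\mid\; pf=p,\ \text{ and } f\,i_v=i_{f(v)}\text{ for every vertex }v\,\}.
$$
This is a finite monoid under composition. It acts on $E$, and $p$ is invariant. Every map $g\colon W\to E$ over $X$ extends uniquely to an element of $M$, namely by $i_{g(v)}$ on $Z_v$.

**The fibres are retracts of $M$.** Fix a simplex $x$ of $X$. Let $u\in p^{-1}(x)$, and let $v$ be the initial vertex of $u$. Define $m_u\in M$ by prescribing its restriction to $W$:

- on $\Delta_x$, it is the map sending $\hat x$ to $u$;
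- on every other $\Delta_y$, it is the restriction of $i_v\,q$.

These are maps over $X$, and they all send the wedge point to $v$. So $m_u$ is well defined. For every $f\in M$ we have
$$
m_u(\hat x)=u
\qquad\text{and}\qquad
f\,m_u=m_{f(u)} . \tag{$*$}
$$
The first identity holds by definition. It suffices to check the second on $W$. On $\Delta_x$, both sides send $\hat x$ to $f(u)$. On every other $\Delta_y$, the left side is $f\,i_v\,q=i_{f(v)}\,q$. This equals the right side because $f(v)$ is the initial vertex of $f(u)$.

By $(*)$, the maps
$$
p^{-1}(x)\longrightarrow M,\quad u\mapsto m_u,
\qquad\qquad
M\longrightarrow p^{-1}(x),\quad f\mapsto f(\hat x),
$$
are $M$-equivariant, and their composite is the identity of $p^{-1}(x)$. So $p^{-1}(x)$ is a retract of $M$, and Lemma 1 gives $BM\simeq X$. This proves the Theorem, and with it the Corollary. ∎

## 6. A complement: aperiodicity

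**Proposition.** *The monoid in the Theorem can be chosen so that $m^3=m^2$ for all its elements $m$. In particular, all its subgroups are trivial.*

*Proof.* By $(*)$, the set $M_0=\{1\}\cup\{m_u : u\text{ a simplex of }E\}$ is a submonoid of $M$. The same two maps exhibit each $p^{-1}(x)$ as a retract of $M_0$, so $BM_0\simeq X$ by Lemma 1.

Let $m=m_u$, where $u$ lies over $x$ and has initial vertex $v$. By $(*)$ we have $m^2=m_{m(u)}$ and $m^3=m_{m(m(u))}$. It therefore suffices to show that $m$ fixes $m(u)$. The only simplex of $\Delta_x$ over $x$ is $\hat x$, so one of the following cases applies.

1. If $u=\hat x$, then $m(u)=u$.
2. If $u$ lies in a copy of $Z$, that copy is $Z_v$, and $m$ sends every vertex to $v$. So $m$ is the identity on $Z_v$, and again $m(u)=u$.
3. If $u$ lies in $\Delta_y$ with $y\ne x$, then so does $v$. Hence $m(v)=i_vq(v)=v$. So $m$ is the identity on $Z_v$, which contains $m(u)=i_vq(u)$. ∎
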